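# The minimax misclassification rate of sparse linear discriminant analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** With far more variables than observations, two normal populations can be classified almost as well as by the Bayes rule, provided that their mean difference and covariance matrix are sparse enough. We determine how well they can be classified at every level of sparsity, apart from critical exponents. The limiting minimax misclassification rate is
$$\Phi\{-\tfrac12\Delta\tanh(m\eta)\},$$
where $\Delta$ is the Mahalanobis distance, $\eta$ depends only on the condition number, and $m\in\{0,1,\dots,\infty\}$ is an explicit function of the sparsity and dimension exponents. The rate therefore moves from that of random guessing to that of the Bayes rule in discrete steps. A single polynomial-time rule without tuning parameters attains every step. The result also gives the optimal error exponent when $\Delta$ diverges, and it extends to several classes.

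## 1. Introduction

In a classification problem with $p$ variables and a training sample of size $n\ll p$, linear discriminant analysis (LDA) can be as bad as random guessing [Bickel and Levina (2004)]. Shao, Wang, Deng and Wang (2011) showed that sparsity repairs this failure. Their sparse LDA (SLDA) thresholds estimators of the mean difference $\delta$ and the covariance matrix $\Sigma$. It is asymptotically optimal under conditions that make the estimator of $\Sigma$ consistent in operator norm. If $\Sigma$ has $k$ nonzero entries per row, these conditions require $k^2\log p=o(n)$.

Later work imposed sparsity on $\Sigma^{-1}\delta$ instead [Cai and Liu (2011), Fan, Feng and Tong (2012), Mai, Zou and Yuan (2012)]. For that model, Cai and Zhang (2019) found the minimax rate at which the excess error tends to zero. Fan, Jin and Yao (2013) located the boundary between errors tending to 0 and to $1/2$ when mean effects are rare and weak and $\Sigma^{-1}$ is very sparse. These results leave a basic question open. If the correlations matter but are too numerous to estimate, what is the smallest attainable error, and which rule attains it?

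We answer this question for the model of Shao et al. (2011). The training sample determines the vectors
$$\delta,\ \Sigma\delta,\ \dots,\ \Sigma^{m-1}\delta$$
up to an explicit depth $m$. In the least favorable case it reveals nothing else that is useful for classification. The best rule is thus an LDA on the span of these vectors, and its worst-case error is given by a Chebyshev polynomial.

For example, suppose that $\delta$ has very few nonzero entries, $p\gg n$ is polynomial in $n$, and $k=n^a$. There are exactly four limiting error rates, with transitions at $a=1/2$, $2/3$ and $1$. The smallest is the Bayes rate. The largest is the bound obtained by Bickel and Levina (2004) for the independence rule, which turns out to be a limit for all rules. Two further rates lie strictly between them. Under weaker notions of sparsity there are infinitely many rates.

Several ingredients come from earlier work.

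- Krylov subspaces underlie partial least squares [Helland (1988)] and the conjugate gradient classifier of Kraus and Stefanucci (2019).
- The Chebyshev extremal problem is classical, as is its use in lower bounds for algorithms restricted to matrix–vector products [Nemirovsky (1992)]. Our lower bound places no restriction on the algorithm.
- The estimation of a linear functional of a sparse vector has a square-root transition [Collier, Comminges and Tsybakov (2017)]. A related effect produces the exponent $2/3$.
- Donoho and Ghorbani (2018) showed that ignoring correlations can be optimal among equivariant shrinkage rules in a spiked model.

Section 2 states the minimax theorem and the lower bound. Section 3 constructs the rule. Section 4 treats several classes and variable selection, and Section 5 gives a numerical illustration. The proofs are in Section 6.

## 2. The optimal rule and the minimax misclassification rate

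An observation from class $k$ has distribution $N_p(\mu_k,\Sigma)$, $k=1,2$. Write $\delta=\mu_1-\mu_2$ and $\theta=(\mu_1,\mu_2,\Sigma)$. The training sample $\mathbf X$ contains $n_k$ independent observations from class $k$, where $n=n_1+n_2$ and $n_1/n$ has a limit in $(0,1)$.

For a rule $T$, let $R_T(\mathbf X)$ be the average of its two error probabilities given $\mathbf X$, and let $R_T=E R_T(\mathbf X)$. The optimal rule has error $R_{\rm OPT}=\Phi(-\Delta_n/2)$, where $\Delta_n^2=\delta'\Sigma^{-1}\delta$. To treat bounded and diverging $\Delta_n$ together, define the *effective distance* $\Delta_T$ of $T$ by
$$R_T(\mathbf X)=\Phi(-\Delta_T/2).$$

Fix $c_0>1$, $h\in[0,2)$ and $g\in[0,1)$, and put $0^0=0$. Let $\Theta_n$ be the set of $\theta$ for which all eigenvalues of $\Sigma=(\sigma_{jl})$ lie in $\mathcal I=[c_0^{-1},c_0]$ and
$$\max_j\sum_l|\sigma_{jl}|^h\le C_n,\qquad \sum_j|\delta_j|^{2g}\le D_n,\qquad \delta'\Sigma^{-1}\delta=\Delta_n^2. \tag{1}$$
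These are the sparsity measures of Shao et al. (2011). They required $h<1$, and they bounded $\max_j\delta_j^2$ where we fix $\Delta_n$.

Throughout, we assume that
$$\log p=n^{\beta+o(1)},\quad \Delta_n^2=n^{\rho+o(1)},\quad C_n=n^{a+o(1)},\quad D_n/\Delta_n^{2g}=n^{(1-g)s+o(1)} \tag{2}$$
with $\beta,\rho\in[0,1)$ and $a,s\ge0$, and that
$$C_n\to\infty,\quad D_n/\Delta_n^{2g}\to\infty,\quad \liminf\Delta_n>0,\quad p/(n\Delta_n^4)\to\infty. \tag{3}$$
For bounded $\Delta_n$, the last condition is simply $p/n\to\infty$.

**Definition 1.** Put $b=1-\beta$, $\alpha=2a/(2-h)$, $\gamma=h/(2-h)$ and
$$\psi(x)=\begin{cases}\max\{\alpha+\gamma x,\ x+2a-(1-h)\},&h<1,\\ \alpha+\gamma x,&h\ge1.\end{cases}$$
Starting from $x_0=s$ and $y_0=s-\rho$, let
$$x_{i+1}=\alpha+\max(1,\gamma)\,x_i,\qquad y_{i+1}=\psi(\min\{x_i,b\}).$$
Set $m_-=\inf\{i:y_i\ge b\}$ and $m_+=\inf\{i:y_i>b\}$, with $\inf\emptyset=\infty$. If $m_-=m_+$, the exponents are called *noncritical*, and the common value $m$ is the *depth*.

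Here $n^{x_i}$ bounds the number of coordinates needed to approximate $\Sigma^i\delta$. The number $n^{y_i}$ measures the difficulty of estimating that vector, and is compared with $n/\log p=n^{b+o(1)}$. The critical exponents form a set of Lebesgue measure zero.

Let
$$\eta=\log\frac{c_0+1}{c_0-1},$$
and let $\hat T$ be the rule of Section 3.

**Theorem 1.** *Suppose that (2)–(3) hold with noncritical exponents and depth $m$.*

*(i) For every $\varepsilon>0$,*
$$\inf_{\theta\in\Theta_n}P_\theta\{\Delta_{\hat T}/\Delta_n\ge\tanh(m\eta)-\varepsilon\}\to1.$$

*(ii) For every $\varepsilon>0$ and every sequence of rules $T$,*
$$\inf_{\theta\in\Theta_n}P_\theta\{\Delta_T/\Delta_n\ge\tanh(m\eta)+\varepsilon\}\to0.$$

*(iii) If $\Delta_n\to\Delta<\infty$, then*
$$\lim_n\inf_T\sup_{\Theta_n}R_T=\lim_n\sup_{\Theta_n}R_{\hat T}=\Phi\{-\tfrac12\Delta\tanh(m\eta)\}.$$

**Remark 1.** When $\Delta_n\to\infty$, parts (i) and (ii) show that the best value of $\log R_T(\mathbf X)/\log R_{\rm OPT}$ that can be guaranteed is $\tanh^2(m\eta)$. At critical exponents we do not determine the limit. Part (i) then holds with $m_-$ and part (ii) with $m_+$.

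We evaluate the depth in several cases.

1. Let $h=0$ and $\beta=\rho=s=0$, so that $\Sigma$ has up to $n^{a+o(1)}$ nonzero entries per row. Then
$$m=\begin{cases}\infty,&a<1/2,\\3,&1/2<a<2/3,\\2,&2/3<a<1,\\1,&a>1.\end{cases}$$

2. Let $h<1$ and $s-\rho<b$. Then $m=\infty$ if $a<(1-h)\min(1/2,b)$, and $m_+<\infty$ under the reverse strict inequality. The condition used for the SLDA requires $a\le(1-h)b/2$, which is more restrictive whenever $\beta>0$.

3. If $h=1$, $a>0$ and $s<b$, then $m_+=\lfloor(b-s)/(2a)\rfloor+1$, so every positive integer occurs as a depth. If $a=s=0$, then $m=\infty$ for every $h<2$.

4. Depth 0 gives the error of random guessing. Depth 1 gives $\Phi\{-\Delta c_0/(1+c_0^2)\}$, which is the expression of Bickel and Levina (2004) with condition number $c_0^2$.

Theorem 1 follows from finer results that depend on the position of $\delta$ relative to the eigenvectors of $\Sigma$. Define the *spectral profile* $\nu_\theta$, a probability measure on $\mathcal I$, by
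$$\delta'\Sigma^{-1}f(\Sigma)\delta=\Delta_n^2\int f\,d\nu_\theta\quad\text{for all }f.$$
For a probability measure $\nu$ on $\mathcal I$, let
$$e_m(\nu)=\Big(1-\min\Big\{\int f^2d\nu:\ \deg f\le m,\ f(0)=1\Big\}\Big)^{1/2},\qquad e_\infty(\nu)=1.$$
If $f(t)=1-tq(t)$ and $w=q(\Sigma)\delta$, then
$$2w'\delta-w'\Sigma w=\Delta_n^2\Big(1-\int f^2d\nu_\theta\Big). \tag{4}$$
The maximum of the left side over a subspace $\mathcal H$ is $\Delta_{\mathcal H}^2$, the squared Mahalanobis distance between the classes after projection on $\mathcal H$. Hence $\Delta_{\mathcal H}=e_m(\nu_\theta)\Delta_n$ for the Krylov space $\mathcal H=\operatorname{span}(\delta,\dots,\Sigma^{m-1}\delta)$.

**Lemma 1.** *Let $m<\infty$.*

*(i) The minimum defining $e_m(\nu)$ is attained by a polynomial $\prod_{i=1}^m(1-z_it)$ with all $z_i\in\mathcal I$.*

*(ii) There is a polynomial $f^*$ of degree $m$ with $f^*(0)=1$ and $|f^*|\le1/\cosh(m\eta)$ on $\mathcal I$. Thus $e_m(\nu)\ge\tanh(m\eta)$ for all $\nu$. Equality holds for a measure $\nu_m^*$ with $m+1$ atoms.*

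The next theorem shows that no rule, linear or not, can improve uniformly on the Krylov space, even if the spectral profile is known.

**Theorem 2.** *Suppose that (2)–(3) hold and $m=m_+<\infty$. Let $\nu$ be a finitely supported probability measure on $\mathcal I$ with more than $m$ atoms. For all large $n$ there is a prior $\pi_n$ on $\{\theta\in\Theta_n:\nu_\theta=\nu\}$ such that, for every sequence of rules $T$,*
$$\Delta_T\le e_m(\nu)\Delta_n+o_P(1)$$
*under the joint distribution of $(\theta,\mathbf X)$.*

## 3. Krylov linear discriminant analysis

Let
$$M=\lceil\log\log n\rceil,\qquad \tau=(\log n)^2/\sqrt n,\qquad \lambda=\tau\sqrt{\log p}.$$
Divide each class into $M+1$ nearly equal parts, forming batches $0,\dots,M$. Let $S_i$ be the unbiased pooled covariance matrix of batch $i$. Write $\operatorname{soft}_t$ for coordinatewise soft thresholding at $t$.

The main step is to estimate $\Sigma v$ for a given vector $v$. Let $S$ be one of the $S_i$, and let $v$ be a unit vector with support $V$. For $j=1,\dots,p$, put
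$$z_j=\operatorname{soft}_\tau\big((S_{jl})_{l\in V}\big),\qquad t_j=z_j'v_V\,1\{\|z_j\|>2\lambda\}.$$
Define the $j$th coordinate of $\mathcal A_S(v)$ as the point of the interval $[(Sv)_j-\lambda,(Sv)_j+\lambda]$ nearest to $t_j$. Extend $\mathcal A_S$ to all vectors by positive homogeneity.

The term $t_j$ captures covariances that are individually detectable. The interval constraint captures small covariances whose combined effect on $(\Sigma v)_j$ is detectable.

**Lemma 2.** *Suppose that (2)–(3) hold, $x\ge0$ and $\psi(\min\{x,b\})<b$. If $N\le n^{x+o(1)}$, then*
$$\|\mathcal A_S(v)-\Sigma v\|\to_P0,$$
*uniformly over $\theta\in\Theta_n$ and nonrandom unit vectors $v$ with at most $N$ nonzero coordinates.*

The *truncations* of a vector are obtained by retaining its $N$ largest coordinates in absolute value, where $N$ ranges over the powers of two between 1 and $n^M$. The rule $\hat T$ is constructed as follows.

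1. Let $\hat\delta$ be the difference of the class means in batch 0. Let $\mathcal V_0$ be the set of truncations of $\operatorname{soft}_\lambda(\hat\delta)$.
2. For $i=1,\dots,M-1$, let $\mathcal V_i$ be the set of truncations of the vectors $\mathcal A_{S_i}(v)$, $v\in\mathcal V_{i-1}$.
3. Let $\mathcal H$ be the span of $\mathcal V_0\cup\dots\cup\mathcal V_{M-1}$. Project batch $M$ and the new observation on $\mathcal H$, and apply the ordinary LDA. If $\mathcal H=\{0\}$, choose class 1.

The number of vectors generated is at most $M(1+M\log_2n)^M=n^{o(1)}$. Thus $\dim\mathcal H\le n^{o(1)}$, and the rule takes $n^{1+o(1)}p^2$ arithmetic operations. It uses none of $c_0,h,g,C_n,D_n$ and $\Delta_n$.

**Theorem 3.** *Suppose that (2)–(3) hold. For every $\varepsilon>0$,*
$$\inf_{\theta\in\Theta_n}P_\theta\{\Delta_{\hat T}/\Delta_n\ge e_{m_-}(\nu_\theta)-\varepsilon\}\to1.$$

**Remark 2.** At noncritical exponents, Theorems 2 and 3 match for every finitely supported profile. The rule $\hat T$ is therefore optimal within each such subclass of $\Theta_n$, and not only at the least favorable profile.

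## 4. Extensions

Consider first a fixed number $K$ of equally likely classes, with $n_k/n$ converging to positive limits. Luo and Qi (2017) gave sufficient conditions for asymptotic optimality with several classes. The exact minimax rate has a simple form.

Put $\delta_k=\mu_k-\mu_K$ and $\Gamma=(\delta_k'\Sigma^{-1}\delta_l)_{k,l<K}$. The Bayes error is a function $\mathcal R(\Gamma)$ of this matrix. Fix a positive definite $\Gamma$. Let $\Theta_n(\Gamma)$ consist of the parameters with this value of $\Gamma$ for which $\Sigma$ has its spectrum in $\mathcal I$, and $\Sigma$ and each $\delta_k$ satisfy the sparsity bounds in (1).

**Theorem 4.** *Suppose that (2)–(3) hold with $\Delta_n=1$, noncritical exponents and depth $m$. Then*
$$\inf_T\sup_{\Theta_n(\Gamma)}R_T\to\mathcal R\big(\tanh^2(m\eta)\,\Gamma\big).$$
*The limit is attained by applying steps 1–2 of Section 3 to each $\delta_k$ and using the $K$-class LDA on the span of all resulting vectors.*

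Thus estimation has the same cost as contracting all class means by the factor $\tanh(m\eta)$.

Shao et al. (2011) emphasized that their rule may use many more than $n$ variables. The next result shows that this is necessary.

**Theorem 5.** *Suppose that (2)–(3) hold with $a>0$, and let $m_*=\min\{i:x_i>1\}$. There are $\theta_n\in\Theta_n$ at which every rule that, given $\mathbf X$, depends on $O(n)$ coordinates of the new observation satisfies*
$$\Delta_T/\Delta_n\le\tanh(m_*\eta)+o(1).$$
*This holds even if the rule is constructed with knowledge of $\theta_n$.*

In case 1 of Section 2, $m_*=\lfloor1/a\rfloor+1$. Such rules therefore fail to be minimax for $0<a<1/2$ and for $1/2<a<2/3$.

## 5. A numerical illustration

The table evaluates Theorem 1(iii) in case 1 of Section 2, with $c_0=5$ and $\Delta=4$. The entries are limits calculated from the formula, not simulation results.

| Nonzero entries per row, $n^a$ | $m$ | $\tanh(m\eta)$ | Minimax error |
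|---|---|---|---|
| $a<1/2$ | $\infty$ | 1 | 0.023 |
| $1/2<a<2/3$ | 3 | 0.839 | 0.047 |
| $2/3<a<1$ | 2 | 0.670 | 0.090 |
| $a>1$ | 1 | 0.385 | 0.221 |

In the two middle rows the conditions for the SLDA fail. Nevertheless, most of the gain from using the correlations remains available.

## 6. Proofs

The letter $c$ denotes positive constants that do not depend on $n$ and may change from line to line.

### Proof of Lemma 1

(i) Write $f(t)=\prod_{i=1}^m(1-z_it)$ with complex $z_i$. For $t\in\mathcal I$ we have $|1-z_it|=t|t^{-1}-z_i|$ and $t^{-1}\in\mathcal I$. Replacing $z_i$ by its nearest point in $\mathcal I$ therefore does not increase $|f|$ on $\mathcal I$. Compactness gives a minimizer.

(ii) The case $m=0$ is trivial. For $m\ge1$, let $T_m$ be the Chebyshev polynomial and put
$$f^*(t)=T_m\Big(\frac{c_0+c_0^{-1}-2t}{c_0-c_0^{-1}}\Big)\Big/\cosh(m\eta).$$
At $t=0$ the argument of $T_m$ is $\cosh\eta$, so $f^*$ has the stated properties.

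There are points $t_0<\dots<t_m$ in $\mathcal I$ with $f^*(t_i)=(-1)^i/\cosh(m\eta)$. Let $l_i$ be the Lagrange basis polynomials for these points. Since $l_i(0)$ has sign $(-1)^i$, interpolation of $f^*$ gives $\sum_i|l_i(0)|=\cosh(m\eta)$. Let $\nu_m^*$ have mass $|l_i(0)|/\cosh(m\eta)$ at $t_i$. Every admissible $f$ satisfies
$$1=\sum_il_i(0)f(t_i)\le\cosh(m\eta)\Big(\int f^2d\nu_m^*\Big)^{1/2},$$
which proves equality for $\nu_m^*$. ∎

### Proof of Lemma 2

**Concentration.** The matrix $n'S$ is Wishart with $n'\asymp n/M$ degrees of freedom. For unit vectors $u,w$ and $0<t\le1$, Bernstein's inequality gives
$$P\{|u'(S-\Sigma)w|>t\}\le2e^{-cn't^2}. \tag{5}$$
Put $\sigma_j=(\sigma_{jl})_{l\in V}$ and $U=\{j:\|\sigma_j\|>\lambda\}$. Each column of $\Sigma$ has norm at most $c_0$, so $|U|\le c_0^2N/\lambda^2$. We claim that the following hold with probability tending to one:

- (a) $|((S-\Sigma)v)_j|\le\lambda$ for all $j$;
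- (b) $|S_{jl}-\sigma_{jl}|\le\tau$ for all $j\in U$ and $l\in V$;
- (c) $\|\operatorname{soft}_\tau((S_{jl}-\sigma_{jl})_{l\in V})\|\le\lambda$ for all $j$.

Statements (a) and (b) follow from (5) and a union bound, because $|U||V|$ is at most polynomial in $n$.

For (c), regression on the $j$th variable gives
$$(S-\Sigma)_{\cdot j}=(S_{jj}/\sigma_{jj}-1)\Sigma_{\cdot j}+\xi,$$
where, given $S_{jj}$, the vector $\xi$ is centered normal with covariance at most $S_{jj}\Sigma/n'$. Except with probability $2e^{-cn'\lambda^2}$, the first term has norm at most $\lambda/2$ and $S_{jj}\le2c_0$. Given such a value of $S_{jj}$, we have $E\exp(cn'\|\xi_A\|^2)\le2^{|A|}$ for every $A\subset V$.

If $\|\operatorname{soft}_\tau(\xi_V)\|>\lambda/2$, then $\|\xi_A\|^2>\lambda^2/4+|A|\tau^2$ for some nonempty $A\subset V$. This event has conditional probability at most
$$e^{-cn'\lambda^2/4}\sum_{k\ge1}(2Ne^{-cn'\tau^2})^k=o(1/p).$$
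Soft thresholding is 1-Lipschitz, so (c) follows by a union bound over $j$.

**A coordinatewise bound.** Assume (a)–(c). For $l\in V$ define
$$F_{jl}=\min(|\sigma_{jl}|,2\tau),\qquad H_{jl}=(|\sigma_{jl}|-2\tau)_+\,1\{\|z_j\|\le2\lambda\}.$$
If $j\notin U$, then (c) gives $\|z_j\|\le2\lambda$, so $t_j=0$. If $j\in U$, then (b) gives
$$|z_{jl}-\sigma_{jl}|\le F_{jl},\qquad |z_{jl}|\ge(|\sigma_{jl}|-2\tau)_+.$$
It follows that every row of $H$ has norm at most $2\lambda$. It also follows that $|t_j-(\Sigma v)_j|\le((F+H)|v|)_j$ for every $j$, where $|v|=(|v_l|)_{l\in V}$. By (a), the interval defining $\mathcal A_S(v)_j$ contains $(\Sigma v)_j$. Therefore
$$|\mathcal A_S(v)_j-(\Sigma v)_j|\le\min\{2\lambda,((F+H)|v|)_j\}. \tag{6}$$

**The case $h\ge1$.** Since $F_{jl}+H_{jl}\le|\sigma_{jl}|$, (6) and Minkowski's inequality give
$$\|\mathcal A_S(v)-\Sigma v\|^2\le(2\lambda)^{2-h}C_n\|v\|_1^h\le cC_n\lambda^{2-h}N^{h/2}.$$
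As $\lambda^2=n^{-b+o(1)}$, the last bound has exponent $(1-h/2)(\alpha+\gamma x-b)$. Since $\gamma\ge1$, the hypothesis forces $x<b$, and the exponent is negative.

**The case $h<1$.** Put $\omega=C_n\tau^{1-h}$. All row and column sums of $F$ are at most $2\omega$. Hence
$$\sum_j\min\{2\lambda,(F|v|)_j\}^2\le4\min\{\omega\lambda\sqrt N,\ \omega^2\}. \tag{7}$$
By the Cauchy–Schwarz inequality,
$$\|H|v|\|^2\le\sum_j\Big(\sum_lH_{jl}^{2-h}\Big)\Big(\sum_lH_{jl}^hv_l^2\Big)\le C_n\max_j\sum_lH_{jl}^{2-h}.$$
Hölder's inequality bounds the last sum by $(2\lambda)^{2-h}N^{h/2}$. Since $2-h=\gamma h+2(1-\gamma)$, it also bounds it by $C_n^\gamma(2\lambda)^{2(1-\gamma)}$. Thus
$$\|H|v|\|^2\le c\min\{C_n\lambda^{2-h}N^{h/2},\ (C_n\lambda^{2-2h})^{1+\gamma}\}. \tag{8}$$

If $x\le b$, the first entries of the minima in (7) and (8) have exponents
$$\tfrac12\{x+2a-(1-h)-b\}\quad\text{and}\quad(1-h/2)(\alpha+\gamma x-b).$$
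Both are negative because $\psi(x)<b$. If $x>b$, the hypothesis $\psi(b)<b$ says that $2a<1-h$ and $a<(1-h)b$, so the second entries tend to zero. The lemma now follows from (6). ∎

### Proof of Theorem 3

All bounds below are uniform over $\Theta_n$. Note that $\|\delta\|\asymp\Delta_n$. By Lemma 1(ii), it suffices to prove the result with $m_-$ replaced by an arbitrary fixed finite $m\le m_-$.

**Truncation.** Suppose that $\sum_j|y_j|^h\le Q$. Discard the coordinates of $y$ of size at most $(Q\log n)^{-1/(2-h)}$. The squared error is at most $1/\log n$, and the number of coordinates retained is at most
$$Q^{2/(2-h)}(\log n)^{h/(2-h)}. \tag{9}$$
Now let $\|\hat y-y\|=o_P(1)$ and let $N$ be at least (9). The truncation of $\hat y$ to $N$ coordinates is its best $N$-sparse approximation, so it is within $o_P(1)$ of $y$. The same statements hold with $2g$ in place of $h$.

**Recovery of the Krylov space.** We show by induction that for each $i<m$ there is $v_i\in\mathcal V_i$, depending only on batches $0,\dots,i$, such that
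$$\|v_i\|_0\le N_i=n^{x_i+o(1)},\qquad\|v_i-\Sigma^i\delta\|=o_P(\|\delta\|), \tag{10}$$
where $N_i$ is a nonrandom power of two.

With probability tending to one, $\|\hat\delta-\delta\|_\infty\le\lambda$. On this event,
$$\frac{\|\operatorname{soft}_\lambda(\hat\delta)-\delta\|^2}{\|\delta\|^2}\le\frac{D_n(2\lambda)^{2-2g}}{\|\delta\|^2}=n^{(1-g)(y_0-b)+o(1)},$$
which tends to zero if $m\ge1$. Applying (9) to $\delta/\|\delta\|$, with $2g$ in place of $h$, gives (10) for $i=0$.

Suppose that (10) holds for $i$ and that $i+1<m$. Then $y_{i+1}<b$. Lemma 2, applied conditionally on the earlier batches, gives
$$\|\mathcal A_{S_{i+1}}(v_i)-\Sigma v_i\|=o_P(\|\delta\|).$$
Subadditivity for $h\le1$ and Minkowski's inequality for $h\ge1$ give
$$\sum_j|(\Sigma v_i)_j|^h\le C_n\|v_i\|^hN_i^{\max(h,2-h)/2}.$$
By (9), applied to $\Sigma v_i/\|v_i\|$, we may truncate at a level $N_{i+1}=n^{\alpha+\max(1,\gamma)x_i+o(1)}$. This level is below $n^M$ for large $n$, and the induction is complete.

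By Lemma 1(i), the optimal polynomial $q$ in (4) can be chosen with coefficients bounded in terms of $m$ and $c_0$. By (10), $\mathcal H$ contains a vector within $o_P(\|\delta\|)$ of $q(\Sigma)\delta$. Therefore
$$\Delta_{\mathcal H}^2\ge\{e_m(\nu_\theta)^2-o_P(1)\}\Delta_n^2. \tag{11}$$

**The final LDA.** Condition on $\mathcal H$, and use coordinates in which the projected covariance matrix is the identity. The projected mean difference $d$ has norm $\Delta_{\mathcal H}\le\Delta_n$. Since $\dim\mathcal H\le n^{o(1)}$, the sample means and sample covariance matrix of batch $M$ have errors $o_P(1)$ in Euclidean and operator norm, respectively.

The fitted direction $w$ therefore satisfies $\|w-d\|=o_P(\Delta_n)$. Consequently,
$$w'd/\|w\|\ge\|d\|-2\|w-d\|=\Delta_{\mathcal H}-o_P(\Delta_n).$$
The fitted midpoint has error $o_P(1)$. Thus both error probabilities are at most $\Phi\{-\Delta_{\mathcal H}/2+o_P(\Delta_n)\}$, and (11) proves the theorem. ∎

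### Proof of Theorem 2

We use class means $\pm\delta/2$. After changing the signs of the observations in class 2, the training sample consists of $n$ independent draws from $F_\theta=N_p(\delta/2,\Sigma)$. The following lemma reduces the proof to a weak bound on a Kullback–Leibler (KL) divergence.

**Lemma 3.** *Let $F_0=N_p(\delta_0/2,\Sigma_0)$ be nonrandom, and put $w=\Sigma_0^{-1}\delta_0$ and $\Delta_0^2=w'\delta_0$. Suppose that either $\delta_0=0$, or $\delta=\delta_0$ and $w'\Sigma w=\Delta_0^2$ hold $\pi_n$-almost surely. Let*
$$\mathcal K=\mathrm{KL}\Big(\int F_\theta^{\otimes3n}d\pi_n\ \Big\|\ F_0^{\otimes3n}\Big).$$
*If $(1+\Delta_0^2)(1+\mathcal K)=o(n)$, then $\Delta_T\le\Delta_0+o_P(1)$ for every sequence of rules.*

*Proof.* Extend the training sample $Y_1,\dots,Y_n$ by further draws from $F_\theta$. Let $\kappa_i$ be the expected divergence from $F_0$ of the predictive distribution of $Y_{i+1}$ given $Y_1,\dots,Y_i$. Exchangeability and convexity give the standard fact that $\kappa_i$ is nondecreasing. The chain rule gives $\sum_{i<3n}\kappa_i=\mathcal K$. Hence $\kappa_i\le\mathcal K/n$ for $i\le2n$.

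Choose $k$ with $k/(1+\Delta_0^2)\to\infty$ and $k(1+\mathcal K)=o(n)$. By the chain rule and Pinsker's inequality, the conditional distribution of $Y_{n+1},\dots,Y_{n+2k}$ given $\mathbf X$ is within $o(1)$ of $F_0^{\otimes2k}$ in expected total variation.

Define
$$Q_\theta=N_p(\delta/2-\Sigma w/2,\Sigma),\qquad Q_0=N_p(0,\Sigma_0).$$
We claim that one randomized map, not depending on $\theta$, sends $k$ draws from $F_\theta$ to a draw from $Q_\theta$, and $k$ draws from $F_0$ to a draw from $Q_0$, with total variation error $o(1)$. If $\delta_0=0$, it suffices to return the first draw.

Otherwise, subtract the known mean $\delta_0/2$ to obtain $U_1,\dots,U_k$, and put $\zeta_i=w'U_i/\Delta_0$. The $\zeta_i$ are standard normal and independent of the residuals $U_i-\zeta_i\Sigma w/\Delta_0$. Draw $t\sim N(-\Delta_0/2,1)$ independently. With probability tending to one, $|t|\le\|\zeta\|$, and we can choose a unit vector $u=u(\zeta,t)$ with $u'\zeta=t$. Return $\delta_0/2+\sum_iu_iU_i$. This equals $\delta_0/2+t\Sigma w/\Delta_0$ plus an independent copy of the residual. The same calculation applies under $F_0$, so the claim follows.

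Consequently, if $x,\tilde x$ are conditionally independent draws from $Q_\theta$, the distribution of $(\mathbf X,x,\tilde x)$ is within $o(1)$ in total variation of the product of the distribution of $\mathbf X$ and $Q_0^{\otimes2}$. For any set $A=A(\mathbf X)$, it follows that
$$E\{Q_\theta(A)-Q_0(A)\}^2=E[\{1_A(x)-Q_0(A)\}\{1_A(\tilde x)-Q_0(A)\}]\to0.$$

Let $A$ be the region that $T$ assigns to class 2. Since $Q_0$ is symmetric, $Q_\theta(A)+Q_\theta(-A^c)\to_P1$. The two error probabilities of $T$ are $F_\theta(A)$ and $F_\theta(-A^c)$. The Mahalanobis distance between $F_\theta$ and $Q_\theta$ is $\Delta_0/2$. By the Neyman–Pearson lemma, $F_\theta(\cdot)\ge\Psi(Q_\theta(\cdot))$, where
$$\Psi(u)=\Phi(\Phi^{-1}(u)-\Delta_0/2)$$
is convex. Therefore
$$R_T(\mathbf X)\ge\Psi(1/2+o_P(1))=\Phi(-\Delta_0/2+o_P(1)).$$
For randomized rules, replace indicators by decision probabilities. ∎

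We now construct the prior. The variables are arranged in layers, and multiplication by $\Sigma$ carries the signal from one layer to the next. At layer $m$ the relevant variables are hidden among irrelevant ones.

**Step 1: the layers.** Let $\nu$ have $\ell+1$ atoms, so that $\ell\ge m$. Let $J=(J_{ik})_{0\le i,k\le\ell}$ be the Jacobi matrix of the probability measure proportional to $t\,\nu(dt)$. That is, $J$ represents multiplication by $t$ in the basis of orthonormal polynomials of this measure. It is symmetric and tridiagonal, $J_{i-1,i}>0$, its spectrum lies in $\mathcal I$, and
$$f(J)_{00}=\int f(t)\,t\,d\nu\Big/\int t\,d\nu. \tag{12}$$

Fix a small $\epsilon>0$, with $\epsilon<\beta$ if $\beta>0$. Put
$$t_n=\begin{cases}n^{b+\epsilon},&\beta>0,\\ n\min\{\log n,\ (p/(n\Delta_n^4))^{1/2}\},&\beta=0,\end{cases}\qquad \Lambda=\begin{cases}\Delta_n^2,&m=0,\\1,&m\ge1.\end{cases}$$
For $i<m$, let $N_i$ be the largest power of two not exceeding $n^{(1-\epsilon)\min(x_i,b)}$. Let $N_m$ be the power of two in $[\Lambda t_n,2\Lambda t_n)$. Then $N_0\le\dots\le N_m$ for large $n$. Set
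$$L=\lfloor p/\{2(\ell+1)N_m\}\rfloor.$$
By (2)–(3), $L/\Delta_n^2\to\infty$.

For $i<m$, layer $i$ has $N_i$ coordinates. Each of the layers $m,\dots,\ell$ has $N_m$ groups of $L$ coordinates. The remaining coordinates are independent standard normal variables. Choose one position uniformly and independently in each of the $N_m$ groups, and let $Z$ be the corresponding $N_mL\times N_m$ selection matrix. The same positions are used in layers $m,\dots,\ell$.

**Step 2: the links.** For powers of two $r\le N\le N'$, put $d=N'/r$ and $d'=N/r$. An *$r$-link* is an $N'\times N$ matrix equal to $(dd')^{-1/2}$ times a $d\times d'$ array of $r\times r$ permutation matrices. It has operator norm one. Both it and its transpose send the positive constant unit vector to the positive constant unit vector. The sum of the $h$th powers of the entries in any row or column is at most its *cost*,
$$d(dd')^{-h/2}=(N'/N)^{1/2}(dd')^{(1-h)/2}. \tag{13}$$

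For $1\le i<m$, let $B_i$ be a fixed $N_i\times N_{i-1}$ link, with $r=N_{i-1}$ if $h<1$ and $r=1$ if $h\ge1$. By the recursion for $x_i$, its cost is
$$\big(N_i/N_{i-1}^{\max(1,\gamma)}\big)^{1-h/2}\le cn^{(1-\epsilon)a}=o(C_n). \tag{14}$$
For $i>m$, let $B_i$ be the identity.

If $m\ge1$, put $N=N_{m-1}$, $N'=N_m$ and $x=\min(x_{m-1},b)$. Let $B_m=ZB$, where $B$ is a random $r$-link. Since $\psi(x)>b$, one of the following cases applies.

- If $\alpha+\gamma x>b$, take $r=1$. The cost is $(N'/N^\gamma)^{1-h/2}$, which is $o(C_n)$ for small $\epsilon$.
- Otherwise, $h<1$ and $x+2a-(1-h)>b$. Take the least power of two $r\ge1$ with $dd'=NN'/r^2\le n^{1+\epsilon}$. We have $r\le N$, because $N'\le2n\log n$. By (13), the exponent of the cost is at most $(b-x+1-h)/2+O(\epsilon)$, which is less than $a$ for small $\epsilon$.

In both cases $dd'\ge N'$ for large $n$, and
$$r>1\quad\text{implies}\quad dd'>n^{1+\epsilon}/4. \tag{15}$$

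Choose the permutations in $B$ uniformly, independently of each other and of $Z$. Then condition on the event
$$(BB')_{jl}\le2/N'\quad\text{for all }j\ne l. \tag{16}$$
This event is certain if $r=1$. If $r>1$, each variable $dd'(BB')_{jl}$ with $j\ne l$ is either zero or binomial with parameters $d'$ and $1/r$. The binomial mean is $dd'/N'\ge n^\epsilon/(8\log n)$. Chernoff's inequality and a union bound show that (16) has probability at least $1/2$ for large $n$.

**Step 3: the prior.** Let $\Sigma$ be symmetric and block tridiagonal on the layers, with diagonal blocks $J_{ii}I$ and $(i,i-1)$ blocks $J_{i,i-1}B_i$. Let $u_i$ be the nonnegative unit vector that is uniform on layer $i$ if $i<m$, and uniform on the selected positions of layer $i$ if $i\ge m$. Put
$$\delta=\Delta_n\Big(\int t\,d\nu\Big)^{1/2}u_0.$$

We check that this parameter lies in $\Theta_n$ and has profile $\nu$. If $v$ is supported on the layers and has blocks $v_i$, then $v'\Sigma v$ lies between the two numbers
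$$\sum_iJ_{ii}\|v_i\|^2\pm2\sum_iJ_{i,i-1}\|v_i\|\|v_{i-1}\|.$$
Changing the signs of the off-diagonal entries of $J$ preserves its spectrum. Hence the spectrum of $\Sigma$ lies in $\mathcal I$.

Next, $\Sigma u_i=\sum_kJ_{ki}u_k$. By (12), the Mahalanobis distance is $\Delta_n$ and the profile is $\nu$. The row sparsity bound follows from Step 2. Finally,
$$\sum_j|\delta_j|^{2g}\le c\Delta_n^{2g}N_0^{1-g}=o(D_n).$$
For $m\ge1$ this uses $N_0\le n^{(1-\epsilon)s}$. For $m=0$ it uses $\rho+b+\epsilon<s$, which holds for small $\epsilon$.

If $m=0$, set $\delta_0=0$ and $\Sigma_0=\Sigma$, which is nonrandom. If $m\ge1$, set $\delta_0=\delta$ and obtain $\Sigma_0$ by replacing $B_m$ with zero. In the latter case, $w=\Sigma_0^{-1}\delta$ maximizes $2w'\delta-w'\Sigma w$ over
$$\operatorname{span}(u_0,\dots,u_{m-1})=\operatorname{span}(\delta,\dots,\Sigma^{m-1}\delta),$$
and $w'\Sigma w=\Delta_0^2$. In both cases $\Delta_0=e_m(\nu)\Delta_n$. It remains to bound $\mathcal K$.

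**Step 4: the divergence.** We use the second moment method for normal mixtures, as in Cai and Zhou (2012). For independent draws $\theta,\tilde\theta$ from the prior, put $\chi=\int dF_\theta\,dF_{\tilde\theta}/dF_0$. Then $\mathcal K\le\log E\chi^{3n}$.

Let $O$ be the set of groups in which $Z$ and $\tilde Z$ select the same position. Its size is binomial with parameters $N_m$ and $1/L$. We claim that
$$E(\chi^{3n}\mid O)\le4\exp(cn|O|/t_n). \tag{17}$$
For $m=0$, this follows from
$$\log\chi=\delta'\Sigma^{-1}\tilde\delta/4=\Delta_n^2|O|/(4N_0).$$

Let $m\ge1$. Denote by $J_-$ and $J_+$ the principal submatrices of $J$ with indices below $m$ and at least $m$, respectively. Put
$$g_-=(J_-^{-1})_{m-1,m-1},\qquad g_+=(J_+^{-1})_{mm},\qquad \varrho=J_{m,m-1}^2\,g_-g_+.$$
Since $J$ is positive definite, a Schur complement calculation gives $\varrho<1$.

The diagonal block of $\Sigma_0^{-1}$ on layer $m$ is $g_+I$. Its diagonal block on layer $m-1$ is $g_-G$, where $G$ is symmetric and doubly stochastic. Indeed, changing signs on alternate layers makes the off-diagonal entries of $\Sigma_0$ nonpositive, and a positive definite matrix with this property has a nonnegative inverse. The row sums of $G$ equal one because $\Sigma_0$ acts as $J_-$ on $u_0,\dots,u_{m-1}$.

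For symmetric matrices $E,\tilde E$ of norm less than one, direct integration of the centered normal densities gives
$$\int\phi_{I+E}\,\phi_{I+\tilde E}/\phi_I=\det(I-E\tilde E)^{-1/2}.$$
Apply this with $E=\Sigma_0^{-1/2}(\Sigma-\Sigma_0)\Sigma_0^{-1/2}$, whose norm is at most $\sqrt\varrho$. Both $E$ and $\tilde E$ are block off-diagonal, so the two diagonal blocks of $I-E\tilde E$ have the same determinant. We obtain
$$\chi=\det(I-W)^{-1},\qquad W=\varrho\,GB'D_O\tilde B,$$
where $D_O=Z'\tilde Z$ is the diagonal indicator matrix of $O$. Since $\|W\|\le\varrho$, expansion of the logarithm gives
$$\log\chi\le\operatorname{tr}W+\|W\|_F^2/(1-\varrho). \tag{18}$$

The matrix $BB'$ is nonnegative, with row sums one and diagonal entries $1/d$. By (16) and $d^2\ge dd'\ge N'$,
$$\|W\|_F^2\le\sum_{j,l\in O}(BB')_{jl}(\tilde B\tilde B')_{jl}\le|O|\Big(\frac1{d^2}+\frac2{N'}\Big)\le\frac{3|O|}{N'}. \tag{19}$$

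To bound the trace, put
$$c_{jl}=(dd')^{-1/2}(BG)_{jl}\,1\{j\in O\}.$$
Then $0\le c_{jl}\le1/(dd')$ and $\sum_{j,l}c_{jl}=|O|/d$. Moreover, $\operatorname{tr}W$ is at most the sum of the $c_{jl}$ over the support of $\tilde B$. If $r=1$, that sum equals $|O|/N'$.

Suppose that $r>1$. For a uniform permutation $\sigma$ of $r$ objects and numbers $a_{jl}\ge0$, expansion of the product gives
$$E\prod_j(1+a_{j\sigma(j)})\le\sum_{k=0}^r\frac{(r-k)!}{r!}\,\frac{(\sum a_{jl})^k}{k!}\le\exp\Big(\frac er\sum a_{jl}\Big),$$
where we used $r!/(r-k)!\ge(r/e)^k$. Apply this to each block of $\tilde B$, with $a_{jl}=e^{3nc_{jl}}-1$. By (15), $a_{jl}\le6nc_{jl}$ for large $n$. Thus, before conditioning on (16),
$$E(e^{3n\operatorname{tr}W}\mid B,O)\le\exp\{6en|O|/(dr)\}=\exp(6en|O|/N').$$
Conditioning both links on (16) increases the expectation given $O$ by a factor of at most four. Together with (18)–(19), this proves (17).

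Averaging (17) over $O$ yields
$$\mathcal K\le\log4+N_m(e^{cn/t_n}-1)/L.$$
If $\beta>0$, then $n/t_n=n^{\beta-\epsilon}$ and $\log L=n^{\beta+o(1)}$, so $\mathcal K=O(1)$. If $\beta=0$, then $n/t_n\to0$, so $\mathcal K=O(1+n\Lambda/L)$.

In either case,
$$(1+\Delta_0^2)(1+\mathcal K)=O(\Delta_n^2+n\Delta_n^2/L)=o(n),$$
because $(1+\Delta_0^2)\Lambda=O(\Delta_n^2)$, $\rho<1$ and $L/\Delta_n^2\to\infty$. Lemma 3 completes the proof. ∎

### Proof of Theorem 1

Part (i) follows from Theorem 3 and Lemma 1(ii). If $m<\infty$, part (ii) follows from Theorem 2 with $\nu=\nu_m^*$. If $m=\infty$, it follows from $\Delta_T\le\Delta_n$. Part (iii) follows from (i), (ii) and the identity $R_T=E\Phi(-\Delta_T/2)$. ∎

### Proof of Theorem 4

The function $\mathcal R$ is continuous on positive semidefinite matrices. It is nonincreasing in the semidefinite order, because a normal classification problem with a smaller $\Gamma$ can be obtained by a linear map followed by the addition of independent noise.

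**Upper bound.** Let $m<\infty$, and write the polynomial of Lemma 1(ii) as $f^*(t)=1-tq(t)$. By (10), $\mathcal H$ contains a vector within $o_P(1)$ of each $q(\Sigma)\delta_k$. Let $\Gamma_{\mathcal H}$ be the analogue of $\Gamma$ for the projected problem. Applying (4) to linear combinations of the $\delta_k$ gives
$$\Gamma_{\mathcal H}\succeq\{\tanh^2(m\eta)-o_P(1)\}\Gamma.$$
For $m=\infty$, use this bound for every finite $m$.

Since $M(\dim\mathcal H)^2/n\to0$, the fitted class distributions on $\mathcal H$ are consistent in total variation. Hence the plug-in rule has error $\mathcal R(\Gamma_{\mathcal H})+o_P(1)$.

**Lower bound.** The case $m=\infty$ is trivial. Otherwise, choose $z_1,\dots,z_{K-1}\in\mathbb R^{K-1}$ with Gram matrix $\Gamma$, and put $z_K=0$. Divide the coordinates into $K-1$ independent blocks of nearly equal size. In block $l$, independently draw $(\delta^{(l)},\Sigma^{(l)})$ from the prior of Theorem 2 with $\Delta_n=1$ and $\nu=\nu_m^*$. Give class $k$ the mean $z_{kl}\delta^{(l)}$ in that block. Since $\sum_j|\delta_j^{(l)}|^{2g}=o(D_n)$, this parameter lies in $\Theta_n(\Gamma)$ for large $n$.

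For fixed $z$, a draw from $N(z\delta,\Sigma)$ can be generated from a bounded number of draws from $F_\theta$, by a map that sends $F_0$ to $N(z\delta_0,\Sigma_0)$. If $m\ge1$, use a translation, since $\delta$ is known. If $m=0$, multiply an average of at least $\max(1,4z^2)$ draws by $2z$ and add normal noise, since $\Sigma$ is known.

Thus $O(n)$ draws per block generate the training sample, and $O(1)$ further draws generate the new observation. The bound $\mathcal K=o(n)$ of Step 4 remains valid when $3n$ is replaced by any fixed multiple of $n$. By the monotonicity argument in Lemma 3, the predictive distribution of the new observation in class $k$ is within $o(1)$, in expected total variation, of
$$\bigotimes_lN(z_{kl}\delta_0^{(l)},\Sigma_0^{(l)}).$$
These nonrandom distributions have Bayes error $\mathcal R(\tanh^2(m\eta)\Gamma)$, which proves the lower bound. ∎

### Proof of Theorem 5

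Use the Jacobi matrix associated with $\nu_{m_*}^*$ and layers $0,\dots,m_*$, without hidden positions. Choose $\epsilon>0$ with $(1-\epsilon)x_{m_*}>1$. For $i<m_*$, let $N_i$ be the largest power of two not exceeding $n^{(1-\epsilon)x_i}$. Let $N_{m_*}$ be a power of two of order $n\min\{\log n,(p/n)^{1/2}\}$. Use the fixed links of Step 2 throughout. By (14) and the calculations of Step 3, the resulting parameter lies in $\Theta_n$ and has profile $\nu_{m_*}^*$.

Consider any set of $O(n)$ coordinates, and let $w$ maximize $2w'\delta-w'\Sigma w$ among vectors supported on this set. The maximum bounds $\max(\Delta_T,0)^2$ for every rule using only these coordinates. We have $\|w\|\le c\Delta_n$, and hence
$$|w'u_{m_*}|\le c\|w\|(n/N_{m_*})^{1/2}=o(\Delta_n).$$
Projecting $w$ on the $\Sigma$-invariant span of $u_0,\dots,u_{m_*}$ does not decrease the objective. Removing the component along $u_{m_*}$ then changes it by $o(\Delta_n^2)$. What remains lies in the Krylov space of dimension $m_*$. By (4) and Lemma 1(ii), the maximum is at most $\{\tanh^2(m_*\eta)+o(1)\}\Delta_n^2$. ∎
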